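# Flat one-phase free boundaries without convexity: regularity up to dimension three, singularities from dimension six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carducci and Velichkov proved that flat free boundaries in the fully nonlinear one-phase problem are $C^{2,\alpha}$ when the operator is convex or concave. We remove this hypothesis for all operators in dimensions $d\le3$, and for $C^1$ operators in every dimension. For arbitrary operators in any dimension, we obtain second order expansions outside a set of Hausdorff dimension at most $d-1-\sigma$. For $d\ge6$ we show that full regularity is false, already for $F(D^2u)=0$, $|\nabla u|=1$. The remaining cases $d=4,5$ are equivalent to the open problem of interior $C^{2,\alpha}$ estimates in dimensions $3,4$.

## 1. Introduction

Let $u\ge0$ be continuous in $B_1\subset\mathbb R^d$, $d\ge2$, and put $\Omega=\{u>0\}$ and $\Gamma=\partial\Omega\cap B_1$. We study
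$$
\mathcal F(D^2u,\nabla u,x)=f(x)\ \text{ in }\Omega,\qquad |\nabla u|=g(x,\nu)\ \text{ on }\Gamma, \tag{1.1}
$$
where $\nu$ is the inner unit normal.

### 1.1 Previous results

Flat free boundaries are $C^{1,\alpha}$ without any convexity assumption. See De Silva–Ferrari–Salsa [DFS1], who use De Silva's method [DS], and the remark after Theorem 1.5 in [CV]. For the Laplacian, higher regularity is proved in [DFS2, LZ], among other places.

For (1.1), the best second order result I know is that of Carducci and Velichkov [CV, Theorem 1.5]. If $\mathcal F$ is **convex or concave** in $D^2u$, then flat free boundaries are $C^{2,\alpha}$ for every $\alpha$ below both a universal exponent and the Hölder exponent $\beta$ of the data. They also note that no bootstrap from $C^{1,\alpha}$ to $C^\infty$ is available for fully nonlinear operators.

Zahl [Z] recently removed convexity, for smooth $F$, in the Alt–Phillips problem $F(D^2u)=u^\gamma\chi_{\{u>0\}}$ with $-1/3<\gamma<1$. That range does not include the Bernoulli problem.

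Interior solutions of $F(D^2u)=0$ are $C^{2,\alpha}$ in dimension two (Nirenberg; see [FR, Ch. 4]). They need not be $C^2$ in dimension five [NTV], and dimensions three and four are open [J]. The interior partial regularity theorem of [ASS] bounds the dimension of the singular set by $d-\epsilon$, which gives no information on a hypersurface.

### 1.2 Setting

Let $\mathcal S_d$ be the space of symmetric matrices with the operator norm. Let $\mathcal M^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. An operator $F$ is *elliptic* if $\mathcal M^-(N)\le F(M+N)-F(M)\le\mathcal M^+(N)$.

Fix $L\ge1$ and $\beta\in(0,1)$. We always assume the hypotheses of [CV] other than convexity:

* $\mathcal F(\cdot,\xi,x)$ is elliptic, $\mathcal F(0,0,x)=0$, and $\mathcal F$ is $L$-Lipschitz in $\xi$;
* $|\mathcal F(M,\xi,x)-\mathcal F(M,\xi,y)|\le L(1+|\xi|+|M|)|x-y|^\beta$;
* $\|f\|_{C^{0,\beta}}\le L$, $\ \|g\|_{C^{1,\beta}(B_1\times\mathbb S^{d-1})}\le L$, and $g\ge1/L$.

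Constants depending only on $d,\lambda,\Lambda,L,\beta$ are *universal*. A *quadratic* is a polynomial of degree at most two. We write $B_r^+=B_r\cap\{x_d>0\}$ and $B_r'=B_r\cap\{x_d=0\}$.

Set $H(x,\xi)=|\xi|-g(x,\xi/|\xi|)$. Solutions are viscosity solutions as in [CV]. On $\Gamma$ we use only the following property. Let $\varphi$ be smooth, with $\varphi(x)=0$ and $\nabla\varphi(x)\ne0$ at some $x\in\Gamma$. If $\varphi\le u$ near $x$, then $H(x,\nabla\varphi(x))\le0$. If $\varphi_+\ge u$ near $x$, then $H(x,\nabla\varphi(x))\ge0$.

We say that $u$ is **within $h$ of $P$** on a set if $(P-h)_+\le u\le(P+h)_+$ there. Equivalently, $|u-P|\le h$ where $u>0$, and $P\le h$ where $u=0$.

We call $u$ **$\bar\varepsilon$-flat** if it is within $\bar\varepsilon$ of $\xi_0\cdot x$ on $B_1$, where $\xi_0=g(0,e_d)e_d$. For small universal $\bar\varepsilon$, the part of $\Gamma$ over $B'_{3/4}$ is a $C^{1,\alpha}$ graph $x_d=\gamma(x')$; this is reproved in §5.1.

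A point $z\in\Gamma$ is a **$C^{2,\alpha}$ point** if there are a quadratic $P_z$ with $\nabla P_z(z)\neq0$ and constants $K,s_0>0$ such that
$$
u\text{ is within }Ks^{2+\alpha}\text{ of }P_z\text{ on }B_s(z)\quad\text{for }0<s\le s_0. \tag{1.2}
$$

Fix $\bar\alpha\in(0,1)$ and $\bar C>0$. An elliptic operator $G$ in $n$ variables is **regular** if, for every $N_0$, all bounded solutions of $G(N_0+D^2h)=G(N_0)$ in the unit ball satisfy
$$\|h\|_{C^{2,\bar\alpha}(B_{1/2})}\le\bar C\|h\|_{L^\infty(B_1)}.$$
Let $\tau(x,\nu)=\nu-\nabla_{\mathbb S}g(x,\nu)/g(x,\nu)$, where $\nabla_{\mathbb S}$ is the spherical gradient. We consider two optional hypotheses.

**(T)** For all $x,\nu,M$, the restriction of $N\mapsto\mathcal F(M+N,g(x,\nu)\nu,x)$ to $\{N:N\tau(x,\nu)=0\}$ is regular, as an operator in the $d-1$ variables of $\tau(x,\nu)^\perp$.

**(D)** $\mathcal F$ is differentiable in $M$. For each $R$, the maps $D_M\mathcal F(\cdot,\xi,x)$ with $|\xi|\le2L$ and $x\in B_1$ have a common modulus of continuity $\omega_R$ on $\{|M|\le R\}$.

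By Nirenberg's theorem, **(T) always holds when $d\le3$**, with universal constants. By the Evans–Krylov theorem, it holds in any dimension if these restrictions are convex or concave.

### 1.3 New results

**Theorem A (full regularity).**

1. Assume $d\le3$, or more generally (T). There is $\alpha_*>0$ such that, whenever $0<\alpha<\alpha_*$ and $\alpha\le\beta$, there are $\bar\varepsilon,C>0$ with the following property. If $u$ is an $\bar\varepsilon$-flat solution, then every point of $\Gamma\cap B_{1/2}$ is a $C^{2,\alpha}$ point, with uniform constants, and
$$\|\gamma\|_{C^{2,\alpha}(B'_{1/2})}\le C.$$
If the operators $\mathcal F(\cdot,\xi,x)$ are themselves regular, then also $u\in C^{2,\alpha}(\overline\Omega\cap B_{1/2})$. The constants depend only on universal quantities and $\alpha,\bar\alpha,\bar C$.

2. Assume (D), in any dimension. There is $\bar\varepsilon>0$, depending on universal quantities and the $\omega_R$, such that $\bar\varepsilon$-flat solutions have $\gamma\in C^{2,\beta}(B'_{1/2})$ and $u\in C^{2,\beta}(\overline\Omega\cap B_{1/2})$.

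Part 1 contains [CV, Theorem 1.5]. For a general operator in $\mathbb R^3$ it gives $C^{2,\alpha}$ regularity of the free boundary, although interior $C^2$ regularity of $u$ is unknown there. The exponent in part 2 is optimal.

**Theorem B (all operators, all dimensions).** There are universal $\bar\varepsilon,\sigma>0$ and $\alpha_0\in(0,\beta)$ with the following property. If $u$ is an $\bar\varepsilon$-flat solution, then the set $\Sigma$ of points of $\Gamma\cap B_{1/2}$ that are not $C^{2,\alpha_0}$ points satisfies
$$\dim_{\mathcal H}\Sigma\le d-1-\sigma .$$
Under (D), both $\Gamma$ and $u|_{\overline\Omega}$ are $C^{2,\beta}$ near every $C^{2,\alpha}$ point in $B_{1/2}$, for any $\alpha>0$. In particular, $\Sigma$ is then relatively closed.

**Theorem C (failure for $d\ge6$).** Let $d\ge6$. There is a uniformly elliptic $F$ with $F(0)=0$ such that, for every $\bar\varepsilon>0$, the problem
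$$F(D^2u)=0\ \text{ in }\Omega,\qquad|\nabla u|=1\ \text{ on }\Gamma$$
has an $\bar\varepsilon$-flat solution $u\in C^{1,1}(\overline\Omega)$ whose free boundary is $C^{1,1}$ but not twice differentiable at $0$. If $F$ is allowed to depend on $\bar\varepsilon$, it can be taken $C^\infty$, with ellipticity constants independent of $\bar\varepsilon$.

Thus $\Sigma$ can be nonempty, and the dependence on $\omega_R$ in Theorem A(2) is necessary.

**Corollary D.** For each $d$, the following are equivalent.

1. For all $\lambda,\Lambda,L,\beta$ there are universal $\bar\varepsilon,\alpha,C>0$ such that $\bar\varepsilon$-flat solutions in $\mathbb R^d$ satisfy $\|\gamma\|_{C^{2,\alpha}(B'_{1/2})}\le C$.
2. For all $\lambda,\Lambda$, every elliptic operator in $d-1$ variables is regular, with constants depending only on $d,\lambda,\Lambda$.

**Corollary E.** If $\mathcal F,f,g$ are smooth (analytic), then in Theorems A and B the free boundary is smooth (analytic) near each $C^{2,\alpha}$ point in $B_{1/2}$. In particular, let $d\le3$, let $\Omega$ be locally a $C^1$ domain, and let $u\in C^1(\overline\Omega)$ be a solution satisfying the free boundary condition pointwise. Then $\Gamma$ is smooth (analytic).

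By Theorem C, this bootstrap to $C^\infty$ is false for $d\ge6$.

The proofs use De Silva's linearization [DS], with quadratic approximations as in [DFS2, CV], and Savin's small perturbation idea [Sa]. The equation for the boundary trace in Lemma 2.1 goes back to Milakis and Silvestre [MS], who used it for convex operators. The counterexample is built from the function of [NTV].

## 2. The linearized problem

We use the basic viscosity theory in [CC] and the following four results. In (F1)–(F3), $C$ and the positive exponents $\alpha,p$ depend only on dimension and ellipticity.

**(F1)** [MS; LiZ] If $F$ is elliptic, $F(0)=0$, $|V|\le1$, $F(D^2V)=0$ in $B_1^+$ and $\partial_dV=0$ on $B_1'$, then $\|V\|_{C^{1,\alpha}(\overline{B^+_{1/2}})}\le C$.

**(F2)** (Krylov; see [SS, Theorem 1.1].) Suppose $W$ is continuous, $|W|\le1$, $\mathcal M^-(D^2W)\le0\le\mathcal M^+(D^2W)$ in $B_1^+$, and $W=0$ on $B_1'$. Then $|W(y)-a(y')y_d|\le Cy_d^{1+\alpha}$ in $B_{1/2}^+$, where $\|a\|_{C^{0,\alpha}}\le C$.

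**(F3)** [ASS, Proposition 3.1 and Lemma 5.2] Let $|h|\le1$ in $B_1$ and $t\ge1$. Suppose $\mathcal M^-(D^2h)\le1$ and $\mathcal M^+(D^2h)\ge-1$. Then for every $y\in B_{1/2}$ outside a set of measure $Ct^{-p}$ there is an affine $l$ with $|h-l|\le t|\cdot-y|^2$ in $B_1$. If $G(D^2h)=0$ with $G$ elliptic and $G(0)=0$, the same holds with a quadratic in place of $l$ and error $t|\cdot-y|^3$.

**(F4)** [CC, Theorem 8.1] Suppose $G(D^2\phi,y)=0$ in $B_1$, each $G(\cdot,y)$ is regular, and $0<\alpha<\bar\alpha$. If $|\phi|$, $|G(0,y)|$ and $|G(N,y)-G(N,\tilde y)|/|y-\tilde y|^\alpha$ are bounded, then $\phi\in C^{2,\alpha}(B_{1/2})$, with a corresponding estimate.

Regularity is preserved under $G\mapsto s^{-1}G(N_0+s\,\cdot)+c$ for $s>0$. Linear changes of variables affect only $\bar C$ and the ellipticity constants. Regularity also passes to locally uniform limits: solve the Dirichlet problem for the approximating operators, and use stability and uniqueness.

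Consider a continuous viscosity solution, with $|v|\le1$, of
$$
F(D^2v)=0\ \text{ in }B_1^+,\qquad \tau\cdot\nabla v+\ell(x')=0\ \text{ on }B_1'. \tag{2.1}
$$
Here $F$ is elliptic, $\ell$ is affine and $\tau=(\tau',1)$. We assume that $|F(0)|$, $|\tau|$ and the coefficients of $\ell$ are universally bounded. The boundary condition means that $\tau\cdot\nabla\varphi+\ell\le0$ when $\varphi$ touches $v$ from below at a point of $B_1'$, with the reverse inequality from above.

Choose $Q=-x_d\ell(x')+c_0x_d^2$ with $F(D^2Q)=0$. By ellipticity, $c_0$ exists and is universally bounded. Set
$$
V(y)=(v-Q)\big((y',0)+y_d\tau\big),\qquad y\in B'_{7/8}\times[0,c). \tag{2.2}
$$
Then $\hat F(D^2V)=0$, where $\hat F(0)=0$ and $\hat F$ has universal ellipticity constants. Moreover $\partial_dV=0$ on $\{y_d=0\}$.

**Lemma 2.1.** There are a universal $\alpha_1\in(0,1)$ and a function $a$ with $\|a\|_{C^{0,\alpha_1}(B'_{3/4})}\le C$ such that the following holds. Near $B'_{3/4}$, $V$ is universally bounded in $C^{1,\alpha_1}$, and $\phi=V(\cdot,0)$ satisfies
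$$
|V(y)-\phi(y')-\tfrac12a(y')y_d^2|\le Cy_d^{2+\alpha_1}. \tag{2.3}
$$
Moreover, $\phi$ is a viscosity solution in $B'_{3/4}$ of
$$
G(D^2\phi,y'):=\hat F\big(\operatorname{diag}(D^2\phi,a(y'))\big)=0. \tag{2.4}
$$

*Proof.* By (F1), $V$ is $C^{1,\alpha_1}$ up to the boundary, so $\partial_dV=0$ there classically. By [CC, Proposition 5.5], difference quotients of $V$, and hence $\partial_dV$, satisfy the two Pucci inequalities. Apply (F2) to $\partial_dV$ and integrate in $y_d$ to get (2.3).

Let a smooth $\psi$ touch $\phi$ from below, say at $0$. For $\eta>0$ put
$$\Psi=\psi(y')+\tfrac12a(0)y_d^2-\eta|y|^2.$$
By (2.3), $V-\Psi$ has a strict local minimum at $0$ relative to $\{y_d\ge0\}$. For small $s>0$, the function $V-\Psi-sy_d$ therefore has a local minimum at a point $y^s$, with $y^s\to0$ as $s\to0$. Its $y_d$-derivative on $\{y_d=0\}$ is $-s$, so $y^s$ is interior. Hence $\hat F(D^2\Psi(y^s))\le0$. Let $s\to0$ and then $\eta\to0$. The other inequality is symmetric. ∎

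**Proposition 2.2.** There are universal $\kappa\in(0,\alpha_1)$ and $\sigma_1>0$ such that the following holds for all sufficiently small $\rho$. For $y\in\overline{B'_{1/2}}$, let
$$e(y)=\min_{q\text{ quadratic}}\|v-q\|_{L^\infty(B^+_{2\rho}(y))}.$$

1. $e(y)\le C\rho^{1+\alpha_1}$ for every $y$.
2. $e(y)\le C\rho^{2+\kappa}$ outside a union of at most $C\rho^{1-d+\sigma_1}$ closed balls of radius $\rho/8$.
3. Suppose all restrictions of $F(M+\cdot)$ to $\{N\tau=0\}$ are regular, and let $\alpha<\alpha_*:=\min\{\alpha_1,\bar\alpha\}$. Then $e(0)\le C\rho^{2+\alpha}$, where $C$ depends also on $\alpha,\bar\alpha,\bar C$.
4. If $F$ is affine, then $e(0)\le C\rho^3$.

*Proof.* Part 1 is contained in Lemma 2.1.

For part 3, let $\Pi x=x'-x_d\tau'$. Then
$$G(N,y')=F\big(D^2Q+a(y')e_d\otimes e_d+\Pi^TN\Pi\big).$$
We have $\Pi\tau=0$, and $\Pi:\tau^\perp\to\mathbb R^{d-1}$ is an isomorphism with universal bounds. So each $G(\cdot,y')$ is regular. Now apply (F4) and (2.3).

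For part 4, iterating (F1) on tangential difference quotients bounds all tangential derivatives of $V$ in $C^{1,\alpha_1}$. The equation then bounds the remaining third derivatives.

For part 2, set
$$\kappa=\alpha_1/8,\qquad s=\rho^{1-2\kappa},\qquad t=\rho^{-\kappa/2}.$$
By (2.4), (F3) and a covering, there is a set $Z_0$ of measure at most $Ct^{-p}$ with the following property. For each $y\in B'_{5/8}\setminus Z_0$ there is an affine $l$ with $|\phi-l|\le t|\cdot-y|^2$ on $B'_{1/16}(y)$.

Cover $B'_{9/16}$ by at most $Cs^{1-d}$ balls $B'_s(y_i)$ centered in it, and discard those contained in $Z_0$. For each remaining ball there is an affine $l_i$ with $|\phi-l_i|\le Cts^2$ on $B'_{2s}(y_i)$.

Solve $G(D^2h_i,y_i)=0$ in $B'_{2s}(y_i)$ with boundary values $\phi$. There $|G(N,y')-G(N,y_i)|\le Cs^{\alpha_1}$ for all $N$. Comparing $\phi$ with $h_i\pm Cs^{\alpha_1}(4s^2-|\cdot-y_i|^2)$ gives
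$$|\phi-h_i|\le Cs^{2+\alpha_1}\le C\rho^{2+\kappa}.$$

Choose a bounded $c_i$ with $G(2c_iI,y_i)=0$. Apply the second part of (F3) to a rescaling of $h_i-l_i-c_i|\cdot-y_i|^2$, which is $O(ts^2)$. For every $y\in B'_s(y_i)$ outside a set of measure $Ct^{-p}s^{d-1}$, we obtain a quadratic $q$ with
$$|h_i-q|\le Ct^2s^{-1}|\cdot-y|^3\quad\text{on }B'_{2s}(y_i).$$

Note that $t^2s^{-1}\rho^3=\rho^{2+\kappa}$. Thus $|\phi-q|\le C\rho^{2+\kappa}$ on $B'_{C_1\rho}(y)$, for any fixed universal $C_1$. By (2.3) and (2.2), $v$ then differs from a quadratic by at most $C\rho^{2+\kappa}$ on $B^+_{3\rho}(y)$. This holds for all $y\in B'_{9/16}$ outside a set $Z$ of measure at most $Ct^{-p}=C\rho^{\sigma_1}$, where $\sigma_1=p\kappa/2$.

If the bound in part 2 fails at $y$, then $B'_\rho(y)\subset Z$. A maximal $\rho/8$-separated set of such points therefore has at most $C\rho^{1-d+\sigma_1}$ elements. ∎

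## 3. Compactness

A **state** is a quadruple $S=(z,r,P,\varepsilon)$ such that $B_r(z)\subset B_1$, $P$ is a quadratic with $\frac1{2L}\le|\nabla P(z)|\le2L$, and $u$ is within $\varepsilon r$ of $P$ on $B_r(z)$. It is a *boundary state* if $z\in\Gamma$, and an *interior state* if $B_r(z)\subset\Omega$. Put
$$
\xi=\nabla P(z),\qquad M=D^2P,\qquad m=r(1+|M|),\qquad \mu=m\,\varepsilon^{-1/(1+\beta)}.
$$
We impose no equation on $P$ and no separate bound on $M$. This freedom is used in the proof of Theorem B.

Define the rescaled error and operator by
$$
v_S(x)=\frac{(u-P)(z+rx)}{\varepsilon r}\quad\text{on }E_S=\{x\in B_1:z+rx\in\overline\Omega\},
$$
$$
F_S(N)=\frac r\varepsilon\Big[\mathcal F\big(M+\tfrac\varepsilon rN,\xi,z\big)-f(z)\Big].
$$
Then $|v_S|\le1$ and $F_S$ is elliptic.

**Lemma 3.1.** Let $S_k$ be boundary states with $\varepsilon_k,\mu_k\to0$. The solutions and data may depend on $k$, with fixed structural constants. Rotate so that $\xi_k=|\xi_k|e_d$. Along a subsequence, $F_{S_k}\to F$ locally uniformly and $\tau(z_k,e_d)\to\tau$. Moreover, there is a solution $v$ of (2.1), with the universal bounds stated there, such that
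$$
v_{S_k}(x_k)\to v(x)\quad\text{whenever }x_k\in E_{S_k},\ x_k\to x\in B_1. \tag{3.1}
$$
If (T) holds with fixed constants, then $F$ satisfies the hypothesis of Proposition 2.2(3).

For interior states, a subsequence of $v_{S_k}$ converges locally uniformly to a solution of $F(D^2v)=0$ in $B_1$, again with $F=\lim F_{S_k}$ and $|F(0)|\le C$.

*Proof.* Write $v_k,E_k,F_k$, and drop the other indices. We have $r\le m\to0$ and $m^{1+\beta}=o(\varepsilon)$. Since $|P(z)|\le\varepsilon r$,
$$P(z+rx)/r=|\xi|x_d+O(m+\varepsilon).$$
So the rescaled solution is positive above the strip $\{|x_d|\le C(m+\varepsilon)\}$ and zero below it. The rescaled free boundary $\Gamma_k$ lies in this strip.

*Step 1: test inequalities.* Suppose $v_k-\varphi$ has a local minimum on $E_k$ at $x$. Put $X=z+rx$ and
$$\Phi=P+\varepsilon r\,\varphi((\cdot-z)/r)+\text{const},\qquad\Phi(X)=u(X).$$
If $X\in\Omega$, then
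$$\mathcal F\big(M+\tfrac\varepsilon rD^2\varphi,\ \xi+rMx+\varepsilon\nabla\varphi,\ X\big)\le f(X).$$
The structural assumptions and $r^\beta m\le m^{1+\beta}$ give, at $x$,
$$
F_k(D^2\varphi)\le C\big(\mu^{1+\beta}+r|\nabla\varphi|+r^\beta|D^2\varphi|\big). \tag{3.2}
$$

Now let $x\in\Gamma_k$. Assume that $\varphi$ is bounded in $C^2$ independently of $k$, and that the minimum is over $E_k\cap B_s(x)$, where $B_s(x)\subset B_1$ and $s$ is fixed. For large $k$, $\Phi$ is increasing in direction $e_d$.

We claim $\Phi\le u$ in a full neighborhood of $X$. Let $Y\notin\overline\Omega$ be close to $X$. Moving upward from $Y$, we reach a point $Y^*\in\Gamma$ within distance $o(r)$. Hence $\Phi(Y)\le\Phi(Y^*)\le0$, which proves the claim.

It follows that $H(X,\xi+rMx+\varepsilon\nabla\varphi)\le0$. Set
$$
\tau_k=\nabla_\xi H(z,\xi)=e_d-\nabla_{\mathbb S}g(z,e_d)/|\xi|,
$$
$$
\ell_k(x')=\varepsilon^{-1}\big[H(z,\xi)+r(\nabla_xH(z,\xi)+M\tau_k)\cdot(x',0)\big].
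$$
The Taylor remainder of $H$ at $(z,\xi)$ is $O((m+\varepsilon)^{1+\beta})=o(\varepsilon)$. The omitted linear term in $x_d$ is $O(m(m+\varepsilon))=o(\varepsilon)$. Therefore
$$
\ell_k(x')+\tau_k\cdot\nabla\varphi(x)\le o(1). \tag{3.3}
$$
The reverse forms of (3.2) and (3.3) hold at maxima, where $u\le\Phi_+$ is immediate.

*Step 2: bounds on $F_k(0)$ and $\ell_k$.* The function $v_k+48|x-e_d/2|^2$ has an interior minimum on $\overline{B_{1/4}(e_d/2)}$. So $F_k(-96I)\le o(1)$, and symmetrically $F_k(96I)\ge-o(1)$. Thus $|F_k(0)|\le C$.

For $|y'|\le1/2$, minimize $v_k+\psi$ on $E_k\cap\{|x'-y'|\le\frac18,\ |x_d|\le\frac18\}$, where
$$\psi=192|x'-y'|^2+Kx_d(\tfrac14-x_d).$$
Here $K\ge192$ is universal and so large that $F_k(-D^2\psi)\ge1$. At a minimum point, $\psi\le2+o(1)$. On the top and sides, within $E_k$, we have $\psi\ge3-o(1)$. So the minimum point stays a fixed distance from the boundary of the cylinder. By (3.2) it lies on $\Gamma_k$, and (3.3) gives $\ell_k\le C$ there.

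Together with the symmetric argument, this yields
$$|\ell_k(y')|\le C+|\nabla\ell_k|/8\quad\text{for all }|y'|\le1/2.$$
The maximum of the left side is $|\ell_k(0)|+|\nabla\ell_k|/2$. Hence $\ell_k$ is universally bounded.

Pass to a subsequence with $F_k\to F$, $\ell_k\to\ell$ and $\tau_k\to\tau$. The bound on $\ell_k(0)$ says that $|\xi-g(z,e_d)e_d|\le C\varepsilon$. So $\tau(z,e_d)\to\tau$, and replacing $\xi$ by $g(z,e_d)e_d$ changes $F_k$ by $O(r)$. The assertion about (T) follows, because regularity passes to limits.

*Step 3: the limit problem.* By (3.2) and the Krylov–Safonov estimate, a subsequence of $v_k$ converges locally uniformly in $B_1^+$ to a solution $v$ of $F(D^2v)=0$. The same argument, with the bound on $F_k(0)$, proves the assertion for interior states.

Let $\underline v\le\overline v$ be the lower and upper half-relaxed limits of $v_k$, taken along points of $E_k$. They are defined on $B_1^+\cup B_1'$ and equal $v$ in $B_1^+$.

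Suppose $\varphi$ touches $\underline v$ from below at $y\in B_1'$. For $\eta>0$ set
$$\tilde\varphi=\varphi-|x-y|^2-\eta x_d+Kx_d^2,$$
with $K$ so large that $F(D^2\tilde\varphi(y))>0$. This function touches $\underline v$ strictly from below on a small half-ball. Along a subsequence, the minimum points of $v_k-\tilde\varphi$ on $E_k\cap\overline{B_s(y)}$ tend to $y$, for a fixed small $s$. By (3.2) they lie on $\Gamma_k$. Using (3.3) and letting $\eta\to0$, we get $\ell(y')+\tau\cdot\nabla\varphi(y)\le0$. Similarly, $\overline v$ satisfies the opposite boundary inequality.

*Step 4: $\underline v=\overline v$.* Apply the transformation (2.2) near an arbitrary boundary point, which we call $0$. Suppose that $b_-=\underline V(0)<b_+=\overline V(0)$. By symmetry, we may assume $V(se_d/4)\ge(b_-+b_+)/2$ along a sequence $s\to0$.

Let $b_s=\inf_{B_s^+\cup B_s'}\underline V$. Then $b_s\le b_-$, and $b_s\to b_-$ by lower semicontinuity. The Harnack inequality gives $V-b_s\ge c(b_+-b_-)$ on $\overline{B_{s/8}(se_d/4)}$. On the set $\{y_d\ge0,\ s/8\le|y-se_d/4|\le s/2\}$, consider
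$$\zeta=c(b_+-b_-)8^{-n}\big(|y/s-e_d/4|^{-n}-2^n\big).$$
For a large universal $n$, we have $\hat F(D^2\zeta)>0$. Also $\partial_d\zeta>0$ on $\{y_d=0\}$, and $\zeta\le\underline V-b_s$ on both spheres. So $\underline V-b_s-\zeta$ cannot have a negative minimum.

At $0$ this gives $b_--b_s\ge c'(b_+-b_-)$, a contradiction as $s\to0$. Hence $\underline v=\overline v$, which proves continuity and (3.1). ∎

## 4. Iteration

Fix $\rho\in(0,1/8)$. Choose $C_\rho$ so that $\|q\|_{C^2(B_1)}\le C_\rho$ for every quadratic $q$ bounded by $2$ on a half-ball of radius $2\rho$ in $B_1$.

Let $0<\theta<1$ and $|z'-z|\le r/2$. A **$\theta$-child** of $S$ at $z'$ is a quadruple $(z',\rho r,P',\theta\varepsilon)$ such that $u$ is within $\theta\varepsilon\rho r$ of $P'$ on $B_{\rho r}(z')$, and
$$
P'=P+\varepsilon r\,q((\cdot-z)/r),\qquad q\text{ quadratic},\quad\|q\|_{C^2(B_1)}\le C_\rho. \tag{4.1}
$$

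**Proposition 4.1.** Let $\alpha_2=\min\{\kappa/2,\beta\}$. In each case below, for every sufficiently small $\rho$ there is $\delta\in(0,1)$ such that the conclusion holds for all boundary states with $\varepsilon,\mu\le\delta$.

* **(a)** $S$ has a $\rho^{\alpha_2}$-child at every $z'\in\Gamma\cap\overline{B_{r/2}(z)}$. It has a $\rho^{1+\alpha_2}$-child at every such $z'$ outside at most $C\rho^{1-d+\sigma_1}$ balls of radius $\rho r/4$. Here $C$ is universal.
* **(b)** If (T) holds and $\alpha<\alpha_*$, then $S$ has a $\rho^{1+\alpha}$-child at $z$. The same holds for interior states if the operators $\mathcal F(\cdot,\xi,x)$ are regular.
* **(c)** If (D) holds, $|M|\le R$ and $\varepsilon/r\le\delta$, then $S$ has a $\rho^{1+\beta}$-child at $z$. The same holds for interior states. Here $\delta$ depends also on $\omega_{R+1}$.

*Proof.* We first prove a transfer statement in the situation of Lemma 3.1:

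$(*)$ If $x_k\in\Gamma_k\cap\overline{B_{1/2}}$, $x_k\to y$ and $e(y)\le\theta\rho/2$, then $S_k$ has a $\theta$-child at $z_k+r_kx_k$ for large $k$.

Let $q$ realize $e(y)$, and define $P'$ by (4.1). By (3.1), $|v_k-q|\le\theta\rho$ on $E_k\cap B_{3\rho/2}(y)$ for large $k$. This is the required bound where $u>0$.

Suppose $u(X)=0<P'(X)$ at a point $X=z+rx$ with $x\in B_\rho(x_k)$. Then $x_d=o(1)$. Moving upward, we reach some $X^*\in\Gamma$ within distance $o(r)$. Since $P'$ is increasing in this direction, $P'(X)\le P'(X^*)\le\theta\rho\varepsilon r$. This proves $(*)$.

For (a), take $\rho$ so small that the bounds in Proposition 2.2(1) and (2) are at most $\frac12\rho^{1+\alpha_2}$ and $\frac12\rho^{2+\alpha_2}$. If no $\delta$ works, apply Lemma 3.1 to a sequence of counterexamples. Take the exceptional balls of the limit $v$ and double their radii.

For each $k$ there is then $x_k\in\Gamma_k\cap\overline{B_{1/2}}$ of one of two kinds. Either there is no $\rho^{\alpha_2}$-child at the corresponding point, or $x_k$ lies outside the doubled balls and there is no $\rho^{1+\alpha_2}$-child. A convergent subsequence contradicts $(*)$.

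Parts (b) and (c) follow in the same way, with $x_k=0$. For (b), use Proposition 2.2(3) with an exponent in $(\alpha,\alpha_*)$. For (c), note that for fixed $N$,
$$F_k(N)-F_k(0)=\operatorname{tr}\big(D_M\mathcal F(M,\xi,z)N\big)+O\big(|N|\,\omega_{R+1}(\varepsilon|N|/r)\big).$$
So $F$ is affine and Proposition 2.2(4) applies. For interior states, use the interior estimates for the regular or affine limit $F$. ∎

A **chain** is a sequence $S_0,S_1,\dots$ in which $S_{j+1}$ is a $\theta_j$-child of $S_j$, where $\rho^{1+\beta}\le\theta_j\le\theta_*$ for a fixed $\theta_*<1$.

**Lemma 4.2.** Given $\rho,\theta_*,\delta$, there is $\delta'>0$ with the following property. Suppose the state $S_0$ satisfies
$$
\tfrac2{3L}\le|\nabla P_0(z_0)|\le\tfrac{3L}2,\qquad\varepsilon_0,\mu_0\le\delta'. \tag{4.2}
$$
Then every member of a chain starting at $S_0$ is a state with $\varepsilon_j,\mu_j\le\delta$, and
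$$
|\nabla P_i(z_i)-\nabla P_j(z_j)|\le C\varepsilon_j^{1/2}\quad\text{for }i\ge j. \tag{4.3}
$$
Suppose in addition that the chain is infinite, that $|x-z_j|\le r_j/2$, and that $\varepsilon_j\le Kr_j^{1+\alpha}$ for all $j$, where $\alpha\in(0,1)$. Then $P_j$ converges to a quadratic $P_x$, and $u$ is within $CKs^{2+\alpha}$ of $P_x$ on $B_s(x)$ for $s\le r_0/2$.

*Proof.* We have $m_{j+1}\le\rho(m_j+C_\rho\varepsilon_j)$ and $\varepsilon_{j+1}^{1/(1+\beta)}\ge\rho\,\varepsilon_j^{1/(1+\beta)}$. Hence
$$\mu_{j+1}\le\mu_j+C_\rho\varepsilon_j^{\beta/(1+\beta)}.$$
Since $\varepsilon_j\le\theta_*^j\varepsilon_0$, we get $\mu_j\le\delta$ for small $\delta'$. In particular, $m_j\le\varepsilon_j^{1/2}$.

Next, $|\nabla P_{j+1}(z_{j+1})-\nabla P_j(z_j)|\le m_j+C_\rho\varepsilon_j$. Summing gives (4.3), and with it the gradient bounds required of a state.

For the last assertion, (4.1) gives $|D^i(P_{j+1}-P_j)(x)|\le C_\rho Kr_j^{2+\alpha-i}$ for $i=0,1,2$. So $P_j$ converges, and $|P_x-P_j|\le CKr_j^{2+\alpha}$ on $B_{r_j}(z_j)\supset B_{r_j/2}(x)$. ∎

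**Lemma 4.3.** Assume either (T) with $\alpha<\alpha_*$ and $\alpha\le\beta$, or (D) with $\alpha=\beta$. Given $R$, there is $\delta_1>0$ with the following property. Let $S$ be a boundary state with
$$\tfrac2{3L}\le|\xi|\le\tfrac{3L}2,\qquad|M|\le R,\qquad\varepsilon/r\le\delta_1,\qquad\mu\le\delta_1.$$
Then there is a quadratic $P_z$ such that $|P_z-P|\le C\varepsilon r$ on $B_r(z)$, and $u$ is within $C\varepsilon r(s/r)^{2+\alpha}$ of $P_z$ on $B_s(z)$ for $s\le r$.

The same holds for interior states in the case (D), and in the case (T) if the operators $\mathcal F(\cdot,\xi,x)$ are regular.

*Proof.* Iterate Proposition 4.1(b) or (c) at the fixed center $z$, and apply Lemma 4.2 and its proof. The extra conditions in (c) persist, with $R+1$ in place of $R$. Indeed, $\varepsilon_j/r_j=\rho^{j\beta}\varepsilon/r$ and $|M_{j+1}-M_j|\le C_\rho\varepsilon_j/r_j$. ∎

## 5. Proofs of the regularity results

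### 5.1 Initial states and the graph

Choose a small $r_0<1/8$, put $\varepsilon_0=r_0^{1+\beta/2}$, and assume $\bar\varepsilon\le\varepsilon_0r_0$. For every $z\in\Gamma\cap B_{7/8}$,
$$
(z,\ r_0,\ \xi_0\cdot x,\ \varepsilon_0) \tag{5.1}
$$
is a boundary state. Both $\varepsilon_0/r_0$ and $\mu_0=r_0^{\beta/(2+2\beta)}$ tend to $0$ with $r_0$.

Iterate the first assertion of Proposition 4.1(a) at the fixed center $z$. By (4.3), $\xi_z=\lim\nabla P_j(z)$ exists and $|\xi_z-\xi_0|\le C\varepsilon_0^{1/2}$. Moreover, $u$ is within $C\varepsilon_j^{1/2}r_j$ of $\xi_z\cdot(x-z)$ on $B_{r_j}(z)$. Hence
$$|\xi_z\cdot(x-z)|\le C\varepsilon_0^{1/2}\big(|x-z|/r_0\big)^{\alpha_2/2}|x-z|\quad\text{for }x\in\Gamma\cap B_{r_0}(z).$$
Also $\Gamma\subset\{|x_d|\le L\bar\varepsilon\}$. For small $r_0$, each vertical line over $B'_{3/4}$ therefore meets $\Gamma$ exactly once. The resulting function $\gamma$ is $C^{1,\alpha_2/2}$, and $\Omega$ lies above its graph.

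### 5.2 From expansions to classical regularity

If (1.2) holds at $z$, then $\nabla P_z(z)=\xi_z$ is close to $\xi_0$, and $|P_z(x)|\le K|x-z|^{2+\alpha}$ on $\Gamma$ near $z$. So $\gamma$ differs by $O(|x'-z'|^{2+\alpha})$ from the smooth function whose graph is locally $\{P_z=0\}$.

Now suppose (1.2) holds on a relatively open piece of $\Gamma$, with uniform $K,s_0$ and with $|D^2P_z|\le R$. Then $\gamma$ is $C^{2,\alpha}$ on that piece.

Suppose also that Lemma 4.3 applies to interior states with this exponent $\alpha$. Let $x\in\Omega$ have a nearest free boundary point $z$ in that piece, and put $s=|x-z|$. For $K'\ge8K$ and small $s$,
$$(x,\ s,\ P_z,\ K's^{1+\alpha})$$
is an interior state. Because $\alpha\le\beta$, it has $\mu\le(1+R)K'^{-1/(1+\beta)}$. Choose first $K'$ large and then $s_1$ small, so that Lemma 4.3 applies whenever $s\le s_1$.

We obtain a quadratic $P_x$ with $|u-P_x|\le C|\cdot-x|^{2+\alpha}$ on $B_s(x)$. We also get $|P_x-P_z|\le Cs^{2+\alpha}$ on this ball, and hence $|P_x-P_z|\le Cs^\alpha|\cdot-x|^2$ outside it. Combining this with (1.2),
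$$|u-P_x|\le C|\cdot-x|^{2+\alpha}\quad\text{on }\overline\Omega\cap B_{s_0/2}(x).$$
Uniform expansions on the closure of a Lipschitz domain imply $C^{2,\alpha}$ regularity. To see this, compare $P_x$ and $P_y$ on a nearby ball in $\Omega$ of radius comparable to $|x-y|$. Thus $u|_{\overline\Omega}$ is $C^{2,\alpha}$ near that piece of $\Gamma$.

### 5.3 Proof of Theorem A

Apply Lemma 4.3 to the states (5.1), and then use §5.2. This proves the assertions about $\Gamma$, and those about $u$ within a fixed distance $s_1$ of $\Gamma$.

At the remaining points of $\Omega\cap B_{1/2}$, apply Lemma 4.3 to interior states of the form (5.1), with a fixed small radius $r\le s_1$ in place of $r_0$. This only requires $\bar\varepsilon\le r^{2+\beta/2}$. ∎

### 5.4 Proof of Theorem B

Put $\alpha_0=\alpha_2/2$ and $\sigma=\sigma_1\alpha_2/4$. We build finitely many trees of boundary states. The roots are $N_0$ states of the form (5.1) whose balls $\overline{B_{r_0/2}(z)}$ cover $\Gamma\cap B_{1/2}$.

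Given a node $(z,r,P,\varepsilon)$, cover $\Gamma\cap\overline{B_{r/2}(z)}$ by closed balls of radius $\rho r/2$, centered on this set, as follows.

* The part inside the exceptional balls of Proposition 4.1(a) needs at most $C_2\rho^{1-d+\sigma_1}$ balls. At their centers take $\rho^{\alpha_2}$-children, and call these *bad*.
* The remaining part needs at most $C_2\rho^{1-d}$ balls centered on it. Indeed, it lies in a strip of width $C(m+\varepsilon)r\le\rho r$ when $\delta$ is small. At these centers take $\rho^{1+\alpha_2}$-children.

The constant $C_2$ is universal and independent of $\rho$. Fix $\rho$ so small that also $2C_2\rho^\sigma\le1$. Then fix $\delta$, and then $r_0$. By Lemma 4.2 the construction continues indefinitely.

Every $x\in\Gamma\cap B_{1/2}$ has an infinite branch with $|x-z_j|\le r_j/2$. If $b_j$ of the first $j$ steps are bad, then
$$\varepsilon_j=\varepsilon_0\,\rho^{(1+\alpha_2)j-b_j}.$$
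If $b_j\le\alpha_2j/2$ for all large $j$, then $\varepsilon_j\le Kr_j^{1+\alpha_0}$ for some $K$. By Lemma 4.2, $x$ is then a $C^{2,\alpha_0}$ point.

There are $2^j$ possible patterns of bad steps. So the number of nodes in generation $j$ with $b_j>\alpha_2j/2$ is at most
$$N_0\,2^j\,(C_2\rho^{1-d})^j\,\rho^{\sigma_1\alpha_2j/2}\le N_0\,\rho^{-j(d-1-\sigma)}.$$
For every $J$, the balls of these nodes with $j\ge J$ cover $\Sigma$. Their radii are $r_0\rho^j$. Letting $J\to\infty$ gives $\mathcal H^t(\Sigma)=0$ for every $t>d-1-\sigma$.

Finally, assume (D) and let $z$ be a $C^{2,\alpha}$ point. Put $\alpha'=\min\{\alpha,\beta\}/2$. For small $r$ and every $z'\in\Gamma\cap B_r(z)$, the quadruple $(z',r,P_z,r^{1+\alpha'})$ is a state. Its parameters $\varepsilon/r$ and $\mu$ tend to $0$ with $r$. Lemma 4.3 and §5.2 give $C^{2,\beta}$ regularity near $z$. ∎

### 5.5 Proofs of the corollaries

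*Corollary D.* Statement 2 gives (T), so it implies statement 1 by Theorem A.

Conversely, let $G(D^2h)=0$ in $B_1'$, with $G(0)=0$ and $|h|\le1$. By the interior $C^{1,\alpha}$ estimate, $|\nabla h|\le C$ on $B'_{1/2}$. Fix a smooth positive $g$ with $g(\nu)=1/\nu_d$ for $\nu_d\ge1/2$. For a small universal $\varepsilon$, set
$$u=\big(x_d+4\varepsilon h(x'/2)\big)_+,\qquad\mathcal F(M)=\varepsilon G(M'/\varepsilon)+\lambda M_{dd},\qquad f=0,$$
where $M'$ is the upper left $(d-1)\times(d-1)$ block of $M$.

Restricting test functions to horizontal hyperplanes and vertical lines verifies the equation. On $\Gamma$ we have $|\nabla u|=1/\nu_d$. So $u$ is a $4\varepsilon$-flat solution with $\gamma=-4\varepsilon h(\cdot/2)$. Statement 1 bounds $h$ in $C^{2,\alpha}(B'_{1/4})$, and a covering gives statement 2. ∎

With the same $g$ and the Laplacian, the solution $(x_d+\varepsilon|x'|^{2+\beta})_+$ has right-hand side in $C^{0,\beta}$. So the exponent in Theorem A(2) is optimal.

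*Corollary E.* Smooth data satisfy (D) locally. By the last paragraph of §5.4, $\Gamma$ and $u|_{\overline\Omega}$ are $C^{2,\beta}$ near each $C^{2,\alpha}$ point. Since $\nabla_\xi H\cdot\nu=1$, the theorem of Kinderlehrer and Nirenberg [KN, Theorem 2] upgrades such a classical free boundary to a smooth (analytic) one. That hodograph argument, written out in [CV, §6], does not use convexity.

A $C^1$ solution as in the statement becomes arbitrarily flat under the rescaling $u(z+rx)/r$, which preserves the structural bounds. So Theorem A(1) applies when $d\le3$. ∎

## 6. Proof of Theorem C

We construct a function satisfying the free boundary condition, and then an operator vanishing on all its Hessians.

### 6.1 Building an operator

Call $N\in\mathcal S_d$ **$c$-indefinite** if $\lambda_{\max}(N)\ge c|N|$ and $\lambda_{\min}(N)\le-c|N|$. We use three elementary facts.

* **(I1)** If $\operatorname{tr}(BN)=0$ with $K^{-1}I\le B\le KI$, then $N$ is $c(K,d)$-indefinite.
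* **(I2)** If $N$ is $c$-indefinite, $c\le1$, and $|E|\le c|N|/4$, then $N+E$ is $c/2$-indefinite.
* **(I3)** If all differences of elements of a nonempty set $\mathcal K\subset\mathcal S_d$ are $c$-indefinite, then some uniformly elliptic $F$ vanishes on $\mathcal K$.

Fact (I3) is the extension principle used by Nadirashvili and Vlăduţ; see [NTV, §2]. To prove it, take Pucci constants $1$ and $d/c$, so that $\mathcal M^+\ge0$ on $c$-indefinite matrices. Then
$$F(M)=\inf_{N\in\mathcal K}\mathcal M^+(M-N)$$
vanishes on $\mathcal K$, is finite, and is elliptic.

### 6.2 The Cartan cubic

On $\mathbb R^5$, let
$$P=y_1^3+\tfrac32y_1(y_3^2+y_4^2-2y_5^2-2y_2^2)+\tfrac{3\sqrt3}2(y_2y_3^2-y_2y_4^2+2y_3y_4y_5).$$
It satisfies $\Delta P=0$ and $|\nabla P|^2=9|y|^4$, so $|P|\le|y|^3$.

The function $w=P/|y|$ is $C^{1,1}$, odd, and homogeneous of degree two. Since it is not a quadratic form, it is not twice differentiable at $0$. By [NTV, Theorem 1.1], it solves a uniformly elliptic equation $G(D^2w)=0$.

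For $\theta\in\mathbb S^4$ put $A(\theta)=D^2w(\theta)$. By uniform ellipticity of $G$, there is $K$ such that for any $\theta_1,\theta_2$ we can find $B$ with
$$
K^{-1}I\le B\le KI,\qquad\operatorname{tr}\big(B(A(\theta_1)-A(\theta_2))\big)=0. \tag{6.1}
$$

Let $b(\theta)=A(\theta)\nabla w(\theta)$. By homogeneity, $A(\theta)\theta=\nabla w(\theta)$. Also $|\nabla w(\theta)|^2=9-5P(\theta)^2\ge4$. Therefore
$$
|A(\theta)|\ge2,\qquad|b(\theta)|\ge b(\theta)\cdot\theta\ge4. \tag{6.2}
$$

We also need
$$
|A(\theta_1)-A(\theta_2)|\ge c|\theta_1-\theta_2|. \tag{6.3}
$$
Differentiating the identities for $P$ gives, with summation over repeated indices,
$$P_{ik}P_i=18|y|^2y_k,\qquad P_{ij}P_{ij}=126|y|^2,\qquad P_{ijk}P_{ij}=126y_k.$$
On the sphere,
$$A_{ij}=P_{ij}-P_i\theta_j-P_j\theta_i-P\delta_{ij}+3P\theta_i\theta_j.$$
Contracting with the constant tensor $P_{ijk}$ gives $P_{ijk}A_{ij}(\theta)=J_k(\theta)$, where $J(y)=90y+6P\nabla P$. On the closed unit ball,
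$$DJ=90I+6\nabla P\otimes\nabla P+6PD^2P\ge(90-6\sqrt{126})I\ge18I.$$
Thus $|J(\theta_1)-J(\theta_2)|\ge18|\theta_1-\theta_2|$, which proves (6.3).

### 6.3 The solution

Let $d=6$. For $d>6$, add dummy variables and pad all Hessians with zeros.

Let $\nu(y)=(-\nabla w,1)/\sqrt{1+|\nabla w|^2}$, and define
$$X(y,t)=(y,w(y))+t\,\nu(y).$$
Near $0$, $X$ is a small Lipschitz perturbation of the identity, so it is bi-Lipschitz. Regard $y$ and $t$ as functions of $x=X(y,t)$. Then $t$ is the signed distance to the graph of $w$, and $\nabla t=\nu(y)$ is Lipschitz. Set
$$U=t+\frac{t^3}6,\qquad u=U_+.$$
Then $U\in C^{1,1}$ and $\nabla U=(1+t^2/2)\nu$. The free boundary of $u$ is the graph of $w$, and $|\nabla U|=1$ there. So the free boundary condition holds classically, and hence in the viscosity sense.

For $y=s\theta\ne0$, put $A=A(\theta)$ and $p=\nabla w(y)=s\nabla w(\theta)$. The matrices $DX$ and $D(\nabla U\circ X)$ are smooth functions of $(A,p,t)$. Up to terms of order $s^2+t^2$, they are
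$$
DX=\begin{pmatrix}I-tA&-p\\p^T&1\end{pmatrix},\qquad
D(\nabla U\circ X)=\begin{pmatrix}-A&0\\-(Ap)^T&t\end{pmatrix}.
$$
Therefore $D^2U=D(\nabla U\circ X)(DX)^{-1}=\mathbf M(\theta,s,t)$. Here $\mathbf M$ extends smoothly to a neighborhood of $\mathbb S^4\times\{(0,0)\}$ in $\mathbb S^4\times\mathbb R^2$, and
$$
\mathbf M(\theta,s,t)=\begin{pmatrix}-A-tA^2&-s\,b\\-s\,b^T&t\end{pmatrix}+O(s^2+t^2). \tag{6.4}
$$
The lower right entry comes from the term $t^3/6$ in $U$. It balances the semidefinite term $-tA^2$ in the next proof.

**Lemma 6.1.** For small $\eta$, the map $\mathbf M$ is bi-Lipschitz on $\mathbb S^4\times[-\eta,\eta]^2$. There is $c>0$ such that all elements of its image $\mathcal K$, and all their differences, are $c$-indefinite. Moreover, $1\le|N|\le C$ on $\mathcal K$.

*Proof.* Take two parameter points $(\theta_i,s_i,t_i)$, $i=1,2$. Put $\bar s=s_1-s_2$, $\bar t=t_1-t_2$ and $h=|\theta_1-\theta_2|+|\bar s|+|\bar t|$.

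The smooth remainder in (6.4) has first derivatives of size $O(\eta)$. So $\mathbf M_1-\mathbf M_2=N+O(\eta h)$, where
$$
N=\begin{pmatrix}-(A_1-A_2)-\bar tA_1^2&-\bar s\,b_1\\-\bar s\,b_1^T&\bar t\end{pmatrix}.
$$
By (6.2), the last column of $N$ controls $|\bar s|+|\bar t|$. By (6.3), the upper left block then controls $|\theta_1-\theta_2|$. Thus $|N|\ge ch$.

Take $B$ from (6.1), and set
$$\hat B=\operatorname{diag}\big(B,\ \operatorname{tr}(BA_1^2)\big).$$
By (6.2), the eigenvalues of $\hat B$ lie between fixed positive constants. Moreover,
$$\operatorname{tr}(\hat BN)=-\bar t\operatorname{tr}(BA_1^2)+\bar t\operatorname{tr}(BA_1^2)=0.$$
For small $\eta$, (I1) and (I2) show that $\mathbf M_1-\mathbf M_2$ is uniformly indefinite, with norm at least $ch/2$.

Finally, $2A(\theta)=A(\theta)-A(-\theta)$ is uniformly indefinite by (6.1). The remaining assertions follow from (6.2), (6.4) and (I2). ∎

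By (I2), if $\rho>0$ is small, all differences of elements of
$$\{0\}\cup\bigcup_{j\ge0}\rho^j\mathcal K$$
are uniformly indefinite. By (I3), some uniformly elliptic $F$ vanishes on this set.

For large $j$, the function $U_j(x)=\rho^{-j}U(\rho^jx)$ is $C^{1,1}$ in $B_1$, and its Hessian lies in $\rho^j\mathcal K$ almost everywhere. So $F(D^2U_j)=0$ almost everywhere. By Bony's maximum principle [Li], this equation holds in the viscosity sense.

Since $U=x_d+O(|x|^2)$, the solution $(U_j)_+$ is $O(\rho^j)$-flat. Its free boundary is
$$x_d=\rho^jw(x_1,\dots,x_5).$$
This proves the first assertion of Theorem C.

### 6.4 A smooth operator

By Lemma 6.1, $\mathcal N=\mathbf M(\mathbb S^4\times(-\eta,\eta)^2)$ is a smooth embedded submanifold of $\mathcal S_d$. Its tangent spaces contain no nonzero semidefinite matrix. By separation, each normal space contains a positive definite matrix.

Let $\mathcal K_1=\{0\}\cup\mathbf M(\mathbb S^4\times[-\eta/2,\eta/2]^2)$. Near each point of $\mathcal K_1$ there is thus a smooth function that vanishes on $\mathcal K_1$ and has positive definite gradient. Near $0$, use the trace.

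A partition of unity gives one such function $F_1$ on a neighborhood of $\mathcal K_1$. The derivatives of the cutoffs contribute nothing on $\mathcal K_1$, because the local functions vanish there. After shrinking the neighborhood, $DF_1$ is bounded and uniformly positive definite, and
$$|F_1-F|\le C\operatorname{dist}(\cdot,\mathcal K_1).$$

Given $\delta>0$, choose a smooth logarithmic cutoff $0\le\chi\le1$, supported in this neighborhood and equal to $1$ near $\mathcal K_1$, with $|D\chi|\operatorname{dist}(\cdot,\mathcal K_1)\le\delta$. Let $F^\epsilon$ be the mollification of $F$ at scale $\epsilon$, and set
$$\tilde F=\chi F_1+(1-\chi)F^\epsilon.$$
This function is smooth and vanishes on $\mathcal K_1$. Its gradient is a convex combination of $DF_1$ and $DF^\epsilon$, plus an error of size at most $C\delta+C\epsilon\|D\chi\|_\infty$. Choosing $\delta$ small and then $\epsilon$ small makes $\tilde F$ uniformly elliptic.

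For small $r$, the function $u(rx)/r$ is an $O(r)$-flat solution for the smooth operator $r\tilde F(\cdot/r)$. The ellipticity constants of this operator do not depend on $r$. This completes the proof of Theorem C. ∎

## References

[ASS] S. Armstrong, L. Silvestre, C. Smart, *Partial regularity of solutions of fully nonlinear uniformly elliptic equations*, Comm. Pure Appl. Math. 65 (2012); arXiv:1103.3677.

[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS, 1995.

[CV] M. Carducci, B. Velichkov, *Existence and regularity in the fully nonlinear one-phase free boundary problem*, arXiv:2501.12101.

[DS] D. De Silva, *Free boundary regularity for a problem with right hand side*, Interfaces Free Bound. 13 (2011).

[DFS1] D. De Silva, F. Ferrari, S. Salsa, *Free boundary regularity for fully nonlinear non-homogeneous two-phase problems*, J. Math. Pures Appl. 103 (2015).

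[DFS2] D. De Silva, F. Ferrari, S. Salsa, *Regularity of higher order in two-phase free boundary problems*, Trans. Amer. Math. Soc. 371 (2019).

[FR] X. Fernández-Real, X. Ros-Oton, *Regularity Theory for Elliptic PDE*, EMS Press, 2022.

[J] *Singular solutions from simple Euclidean Jordan algebras*, preprint, arXiv:2611.04378.

[KN] D. Kinderlehrer, L. Nirenberg, *Regularity in free boundary problems*, Ann. Scuola Norm. Sup. Pisa 4 (1977).

[Li] P.-L. Lions, *A remark on Bony maximum principle*, Proc. Amer. Math. Soc. 88 (1983).

[LiZ] D. Li, K. Zhang, *Regularity for fully nonlinear elliptic equations with oblique boundary conditions*, Arch. Ration. Mech. Anal. 228 (2018).

[LZ] Y. Lian, K. Zhang, *Boundary pointwise regularity and applications to the regularity of free boundaries*, arXiv:2204.09304.

[MS] E. Milakis, L. Silvestre, *Regularity for fully nonlinear elliptic equations with Neumann boundary data*, Comm. Partial Differential Equations 31 (2006).

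[NTV] N. Nadirashvili, V. Tkachev, S. Vlăduţ, *A non-classical solution to a Hessian equation from Cartan isoparametric cubic*, Adv. Math. 231 (2012); arXiv:1111.0329.

[Sa] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. Partial Differential Equations 32 (2007).

[SS] L. Silvestre, B. Sirakov, *Boundary regularity for viscosity solutions of fully nonlinear elliptic equations*, Comm. Partial Differential Equations 39 (2014).

[Z] A. Zahl, *Free boundary regularity for non-convex fully nonlinear Alt–Phillips problems*, arXiv:2608.01508.
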